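# Approximating Directed Spanners in CONGEST Takes $\tilde\Theta(n^{3/2})$ Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Censor-Hillel and Dory proved that a randomized $\alpha$-approximation of the minimum directed $k$-spanner, $k\ge5$, needs $\tilde\Omega(\sqrt{n/\alpha})$ rounds in CONGEST. We show that for every fixed $k\ge3$ and $\alpha>1$ the complexity is $\tilde\Theta(n^{3/2})$. The lower bound holds for randomized algorithms, and the matching algorithm is deterministic. We also prove superlinear lower bounds for polynomial approximation ratios and for undirected unweighted graphs. Finally, for all $\alpha$ up to a constant fraction of $n$, we raise their bound to $\tilde\Omega(n/\sqrt\alpha)$.

## 1. Introduction

Let $G$ be an unweighted graph on $n$ vertices, directed or undirected, whose underlying undirected graph is connected. An edge set $H\subseteq E(G)$ is a *$k$-spanner* if, for every edge $(u,v)$ of $G$, it contains a path from $u$ to $v$ with at most $k$ edges. The minimum size of a $k$-spanner is denoted $\mathrm{OPT}$. Note that $\mathrm{OPT}\ge n-1$.

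We use the CONGEST model as in [CD]. In each round, $O(\log n)$ bits can cross each edge in both directions. Local computation is unrestricted. Each vertex outputs some of its incident edges. A randomized *$\alpha$-approximation* outputs a $k$-spanner of size at most $\alpha\cdot\mathrm{OPT}$ with probability at least $2/3$.

### Previous results

For directed graphs and $k\ge5$, Censor-Hillel and Dory [CD] proved the following lower bounds:

- $\Omega(\sqrt n/(\sqrt\alpha\log n))$ rounds for randomized algorithms, which is their main theorem;
- $\Omega(n/(\sqrt\alpha\log n))$ rounds for deterministic algorithms.

To our knowledge, neither has been improved. They asked for a lower bound for undirected unweighted graphs. For directed $3$-spanners and constant $\alpha$, Fleming, Hopkins and Yoshida [FHY] recently proved an $\Omega(\log n)$ bound that holds even with unbounded messages.

With unbounded messages, a $(1+\varepsilon)$-approximation takes polylogarithmic time [CD]. In CONGEST, we know of no earlier constant-factor approximation for $k\ge3$ that beats the trivial $O(n^2)$ rounds in the worst case.

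### New results

**Theorem 1.** Fix $k\ge3$ and $\alpha\ge1$. Every randomized $\alpha$-approximation for the minimum directed $k$-spanner needs $\Omega(n^{3/2}/\log^{12}n)$ rounds.

**Theorem 2.** For every $k$ and $0<\varepsilon\le1$, there is a deterministic $(1+\varepsilon)$-approximation for the minimum directed or undirected $k$-spanner that takes $O(\sqrt{k/\varepsilon}\;n^{3/2}\log n)$ rounds.

These two theorems settle the constant-ratio complexity of the directed problem up to logarithmic factors, for every fixed $k\ge3$. In the next three theorems, $\alpha$ may grow with $n$. The letter $C$ denotes a sufficiently large absolute constant.

**Theorem 3.** Fix $k\ge6$. For $1\le\alpha\le n^{1/40}$, every randomized $\alpha$-approximation for the minimum directed $k$-spanner needs $n^{3/2}\alpha^{-39}\,2^{-O(\sqrt{\log n})}$ rounds.

**Theorem 4.** Fix $k\ge10$. For $1\le\alpha\le n^{1/(Ck)}$, every randomized $\alpha$-approximation for the minimum *undirected* $k$-spanner needs $n^{3/2}\alpha^{-Ck}\,2^{-O(\sqrt{\log n})}$ rounds.

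**Theorem 5.** For $k\ge5$ and $1\le\alpha\le n/C$, every randomized $\alpha$-approximation for the minimum directed $k$-spanner needs $\Omega(n/(\sqrt\alpha\log n))$ rounds.

By Theorem 2, the exponent $3/2$ in Theorems 3 and 4 is optimal. Theorem 4 answers the question of [CD] for $k\ge10$. Theorem 5 improves their main theorem by a factor of $\sqrt n$ throughout the range where that theorem is nontrivial.

We do not determine the optimal dependence on $\alpha$. We also prove no lower bound for directed $k=2$ or undirected $k\le9$.

### Approach and credit

Our hard graphs contain nearly $n$ blocks. In each block, several players can save many edges by making the same choice. A sparse spanner therefore reveals common elements of their inputs. The inputs have nearly $n^2$ bits, while only about $\sqrt n$ edges run between players.

The algorithm rests on a complementary fact. A cut with $c$ edges can be ignored at an additive cost of $O(kc^2)$, which is affordable for $c\approx\sqrt n$.

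Keeping the dense part of the graph inside a player is from [CD]. Multi-party disjointness was used for CONGEST inapproximability by Efron, Grossman and Khoury [EGK], and codes by Bachrach et al. [BCD+]. Our label choices, duplicated sources and auxiliary paths follow the sequential reductions of Kortsarz [Kor] and Elkin and Peleg [EP]. The use of high girth for undirected spanners follows [EP, DKR].

Throughout, $n$ is sufficiently large and logarithms are to base $2$.

## 2. A reduction from multi-party disjointness

In *unique disjointness*, $P$ players hold subsets of an $L$-element set. The subsets are either pairwise disjoint, or they have one element common to all and are otherwise pairwise disjoint. The players must decide which case holds by writing on a shared blackboard.

**Fact** (Gronemeier [Gro]; for $P=2$, see also [Raz]). For every sufficiently small constant error, randomized protocols for unique disjointness need $\Omega(L/P)$ bits.

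Public coins save only $O(\log(LP))$ bits [New], which is negligible in our applications.

A *template* consists of the following data.

- A connected $n$-vertex graph $G_0$ with a vertex partition $V_0,V_1,\dots,V_P$, such that at most $c$ edges join different parts.
- A universe $U$, divided into $M$ *blocks* of $N$ elements each.
- For each $p\in[P]$ and $z\in U$, a nonempty set $I(p,z)$ of additional *input edges* inside $V_p$. These sets are pairwise disjoint.

Given $A=(A_1,\dots,A_P)$ with $A_p\subseteq U$, form $G(A)$ by adding $I(p,z)$ to $G_0$ whenever $z\in A_p$. Call $A$ *full* if every block meets $\bigcap_pA_p$.

Given $H\subseteq E(G(A))$, say that player $p$ *uses* $z$ if $H$ meets $I(p,z)$. Say that $H$ *solves* a block if two different players use the same element of that block.

**Lemma 6.** Suppose that $M,P\le n$ and $MN\ge\alpha Pn\log^3n$. Suppose also that for every full $A$:

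- (a) $\mathrm{OPT}(G(A))\le8n$;
- (b) every $k$-spanner of $G(A)$ with at most $8\alpha n$ edges solves at least $M/2$ blocks.

Then every randomized $\alpha$-approximation needs $\Omega\big(MN/(Pc\log^2n)\big)$ rounds.

*Proof.* Let the algorithm take $T$ rounds. Put $K=\lceil M\ln(10M)\rceil$. Since $N\ge\log^3n$, we have $K\le MN/2$. Consider a unique disjointness instance on $MN-K$ *real* elements. One trial of our protocol has three steps.

1. All players add the same $K$ *dummy* elements to their sets. They map the enlarged ground set onto $U$ by a public uniformly random bijection $\pi$. This defines $A$.
2. They simulate the algorithm on $G(A)$, with fixed vertex identifiers. Player $p$ simulates $V_p$, and player $1$ also simulates $V_0$. Messages between parts are written on the blackboard.
3. Each player announces how many elements it uses. If the total is at most $8\alpha n$, they announce the elements themselves. They answer "intersecting" if two players announce the same real element.

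A trial costs $O((Tc+\alpha n)\log n)$ bits. It never answers "intersecting" on a disjoint instance.

Suppose there is a common real element $z^*$. A given block receives no dummy with probability at most $(1-1/M)^K\le1/(10M)$. So with probability at least $0.9\cdot\frac23$, the input $A$ is full and the algorithm succeeds. In that event, (a) and (b) show that at least $M/2$ elements are announced by two players. By the promise, all of them lie in $\bigcap_pA_p$, which has $K+1$ elements.

The execution depends only on $A$ and the algorithm's coins. Permuting $z^*$ and the dummies among themselves does not change $A$. Hence, conditioned on $A$ and those coins, $\pi(z^*)$ is uniform in $\bigcap_pA_p$. The trial therefore detects $z^*$ with probability at least $0.3M/(K+1)=\Omega(1/\log n)$.

Running $O(\log n)$ independent trials gives any desired constant error. By the Fact,
$$(Tc+\alpha n)\log^2n=\Omega(MN/P).$$
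The term $\alpha n\log^2n$ is $o(MN/P)$ by hypothesis. ∎

**Conventions.** In our templates, every edge either is a *backbone* edge or belongs to exactly one block. All edges other than input edges lie in $G_0$. Vertices with a player index $p$ lie in $V_p$, and all other vertices lie in $V_0$.

We reach exactly $n$ vertices by attaching leaves to a vertex of $V_0$ with backbone edges. These leaves lie on no simple path between other vertices.

In a directed graph, a *bypass* from a set $X$ to a set $Y$ is a new path $z_1\to\dots\to z_{k-1}$, together with all edges from $X$ to $z_1$ and from $z_{k-1}$ to $Y$. All its edges are backbone edges. It spans every edge from $X$ to $Y$, and traversing it takes exactly $k$ steps.

## 3. Constant ratios: proof of Theorem 1

Define the constants $g=\lceil300\alpha\rceil$, $h=g^{2g}$ and $D=2gh$.

### A set system

There exist a multiple $m=\Theta(\log n)$ of $g$ and sets $S_1,\dots,S_n\subseteq[m]$ with the following property.

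> (★) Let $i$ be uniform in $[m]$. For any collection of at most $D$ distinct indices $a$, each joint outcome of the events "$i\notin S_a$" has between $1/2$ and $3/2$ times the probability it would have if these events were independent with probability $1/g$ each.

To see this, omit each $i$ from each $S_a$ independently with probability $1/g$. There are at most $(3n)^D$ conditions. By the Chernoff bound, each fails with probability at most $2\exp(-mg^{-D}/12)$. A union bound gives (★).

### The template

Put $P=m^2/g$, $R=\lfloor\sqrt{n/P}\rfloor$ and $q=\lfloor R/m\rfloor$. The blocks are the pairs $e\in[R]^2$. The elements of block $e$ are $(e,a,b)$ with $a,b\in[q]$. Thus $M=R^2$, $N=q^2$ and $n/2\le PM\le n$.

For $p\in[P]$, $r\in[R]$, $i\in[m]$ and $a\in[q]$, create the vertices
$$u(p,r,i),\quad v(p,r,i),\quad x(p,r,a),\quad y(p,r,a),\quad u'(r,i),\quad v'(r,i).$$

The backbone consists of:

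- $u(p,r,i)\to x(p,r,a)$ and $y(p,r,a)\to v(p,r,i)$ whenever $i\in S_a$;
- all edges $u(p,r,i)\to u'(r,i)$ and $v'(r,i)\to v(p,r,i)$;
- for each $p$, a bypass inside $V_p$ from its $x$-vertices to its $y$-vertices;
- a bypass inside $V_0$ from the $u'$-vertices to the $v'$-vertices.

Block $e=(r,r')$ has three kinds of edges:

- *input edges* $I(p,(e,a,b))=\{x(p,r,a)\to y(p,r',b)\}$;
- *shared edges* $u'(r,i)\to v'(r',j)$, for all $i,j$;
- *demand edges* $u(p,r,i)\to v(p,r',j)$, for all $p,i,j$.

Before padding there are $O(n/m)$ vertices. After padding there are at most $2PRqm+n+o(n)\le4n$ backbone edges. The graph $G_0$ is connected, and $c=2PRm$.

Any path between the ends of a demand edge that traverses a bypass has length at least $k+2$. So the demand $(p,i,j)$ of block $e$ can be spanned in exactly three ways:

1. by itself;
2. by a three-edge path through the shared edge $(i,j)$ of block $e$;
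3. by a three-edge path through an input edge $I(p,(e,a,b))$ with $(i,j)\in S_a\times S_b$.

### Condition (a)

Take the backbone, which spans all input and shared edges. In each block, choose a common element $(e,a,b)$. Take its $P$ input edges, and the shared edges with $(i,j)\notin S_a\times S_b$. By (★), there are at most $3m^2/g=3P$ such shared edges. The result is a $k$-spanner with at most $4n+4PM\le8n$ edges.

### Condition (b)

**Lemma 7.** A $k$-spanner $H$ that does not solve block $e$ contains at least $m^2/8$ edges of that block.

*Proof.* Suppose it contains fewer than $m^2/8=gP/8$. Let $Z_p$ be the set of pairs $(a,b)$ that player $p$ uses in block $e$. The sets $Z_p$ are pairwise disjoint, and at least $P/2$ of them have size at most $g$.

View $(a,b)$ as an edge between a *left label* $a$ and a *right label* $b$, taken from two disjoint copies of $[q]$. Let $L_p$ be the set of endpoints of $Z_p$.

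We use the sunflower lemma [ER]: among sufficiently many sets of bounded size, repetitions allowed, any prescribed number of them have all pairwise intersections equal to one set. Since $P\to\infty$, there are $h+g^2$ players with $|Z_p|\le g$ whose sets $L_p$ have the same pairwise intersection $Y$.

As $|Y|\le2g$, at most $g^2$ pairs $(a,b)$ have both labels in $Y$. Each such pair lies in at most one $Z_p$. We can therefore keep $h$ players for which every pair in $Z_p$ has a label in the *petal* $L_p\setminus Y$. These petals are pairwise disjoint, and each has size at most $2g$.

Say that $(i,j)\in[m]^2$ *misses* a left label $a$ if $i\notin S_a$, and misses a right label $b$ if $j\notin S_b$. If labels were missed independently with probability $1/g$, some petal would be missed entirely with probability at least
$$1-(1-g^{-2g})^h>\tfrac12 .$$
At most $D$ labels are involved. Applying (★) to $i$ and to $j$ loses a factor of at most $4$. So more than $m^2/8$ pairs $(i,j)$ miss the whole petal of some player $p$.

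Such a pair lies in no rectangle $S_a\times S_b$ with $(a,b)\in Z_p$. Hence $H$ contains either the shared edge $(i,j)$ or the demand edge $(p,i,j)$. Different pairs give different edges, a contradiction. ∎

A spanner that leaves more than $M/2$ blocks unsolved thus has at least $gPM/16\ge gn/32>8\alpha n$ edges. This proves (b).

Since $MN=n^2/\mathrm{polylog}\,n$, Lemma 6 applies and gives
$$T=\Omega\!\left(\frac{R^2q^2}{P^2Rm\log^2n}\right)=\Omega\!\left(\frac{n^{3/2}}{m^{10}\log^2n}\right)=\Omega\!\left(\frac{n^{3/2}}{\log^{12}n}\right).\qquad∎$$

## 4. The algorithm: proof of Theorem 2

Let $\bar G$ be the underlying simple undirected graph, and put
$$c=\left\lfloor\sqrt{\varepsilon(n-1)/(6k)}\right\rfloor,\qquad \phi=\frac{c}{n\log n}.$$
Pipelining on a BFS tree delivers any $b$ messages to all vertices in $O(n+b)$ rounds. If $c=0$, the trivial $O(n^2)$-round algorithm meets the claimed bound, so assume $c\ge1$.

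**Step 1: a sparse certificate** (as in [NI]). For $i=1,\dots,2c$, compute a maximal spanning forest $F_i$ of $\bar G-(F_1\cup\dots\cup F_{i-1})$ and broadcast it. Each forest is obtained from one minimum spanning tree computation with $0/1$ weights, which takes $O(n\log n)$ rounds [GHS].

All vertices now know $K=\bigcup_iF_i$. The ends of an edge outside $K$ are connected in every $F_i$. Therefore:

> (†) If an edge of $\bar G-K$ leaves a vertex set $S$, then at least $2c$ edges of $K$ leave $S$.

**Step 2: a partition.** Write $e_K(\cdot,\cdot)$ for the number of edges of $K$ between two sets. Every vertex locally runs the same standard sparse-cut recursion. Start with the single part $V(G)$. While some part $X$ has a subset $S$ with
$$e_K(S,X\setminus S)<\phi\min(|S|,|X\setminus S|),$$
split $X$ into $S$ and $X\setminus S$.

Charge the edges of each cut to the vertices on its smaller side. A vertex is charged at most $\log n$ times, so at most $\phi n\log n=c$ edges of $K$ join different final parts. By (†), no other edge of $\bar G$ does.

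**Step 3: collecting each part.** Every vertex broadcasts its degree within its part. Consider a part $X$. Let $\Delta$ be the maximum degree of $\bar G[X]$, and let the *root* $r$ be the vertex of smallest identifier attaining it. We claim that
$$e_K(S,X\setminus S)\ge\frac{\phi\Delta|S|}{2n}\qquad\text{for all }S\subseteq X\setminus\{r\}.\tag{1}$$

If an edge of $\bar G-K$ joins $S$ to $X\setminus S$, then (†) shows that the left side is at least $2c-c\ge\phi n$, which suffices. Otherwise every edge between $S$ and $X\setminus S$ lies in $K$, and there are two cases.

- If $S$ contains at least $\Delta/2$ neighbours of $r$, the left side is at least $\Delta/2$. This suffices because $\phi\le1$.
- If not, then $|X\setminus S|\ge\Delta/2$. Since $X$ was not split, the left side is at least $\phi\min(|S|,|X\setminus S|)\ge\phi|S||X\setminus S|/n$, which again suffices.

Give each edge of $K[X]$ capacity $\lceil2n/\phi\rceil$. By (1) and the max-flow min-cut theorem, there is an integral flow sending $\Delta$ units from every other vertex of $X$ to $r$. Decompose it into simple paths.

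Leighton, Maggs and Rao [LMR] showed that packets on given simple paths can be scheduled, with one packet per edge per step, in time linear in the maximum edge load plus the maximum path length. Here that time is $O(n/\phi+n)$. The paths and the schedule depend only on common knowledge, so all vertices compute them locally.

Each packet describes one edge of $\bar G[X]$ and its orientations. All parts work in parallel. After $O(n/\phi)$ rounds, each root knows its graph $G[X]$.

**Step 4: decoupling the parts.** A *boundary vertex* is an end of an edge between parts. There are at most $2c$ of them. Let $H_0$ consist of:

- all edges of $G$ between parts;
- for every part $X$ and every ordered pair of its boundary vertices at distance at most $k$ in $G[X]$, one shortest path in $G[X]$.

Then $|H_0|\le2c+4kc^2\le\varepsilon(n-1)$. The roots choose the paths, and $H_0$ is broadcast in $O(n)$ rounds.

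**Step 5: solving each part.** The root of $X$ finds a smallest set $H_X\subseteq E(G[X])$ such that $H_X\cup H_0$ spans every edge of $G[X]$ with stretch $k$. It informs the vertices of $X$ by reversing the schedule of Step 3. The output is $H=H_0\cup\bigcup_XH_X$, which is a $k$-spanner by construction.

**Analysis.** Let $H^*$ be an optimal spanner. Take a path in $H^*$ of length at most $k$ that spans an edge of $G[X]$. Each maximal subpath inside another part starts and ends at boundary vertices. It can therefore be replaced by a path in $H_0$ that is no longer. Hence $H^*\cap E(G[X])$ is a feasible choice for $H_X$, and
$$|H|\le|H_0|+\sum_X|H^*\cap E(G[X])|\le(1+\varepsilon)\,\mathrm{OPT}.$$
The number of rounds is $O(cn\log n+n/\phi)=O(\sqrt{k/\varepsilon}\;n^{3/2}\log n)$. ∎

## 5. Polynomial ratios and undirected graphs

The sunflower argument needs exponentially many players in $\alpha$. We now build a gadget whose overhead is polynomial in $\alpha$.

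### 5.1 The gadget

We use the Ruzsa–Szemerédi construction [RS]. For every $\mu$ there is a set $\mathcal E\subseteq[R]^3$ of $\mu$ triples, with $R\le\sqrt\mu\,2^{O(\sqrt{\log\mu})}$, such that:

- **(T1)** any two coordinates of a triple determine it;
- **(T2)** if $e,f,f'\in\mathcal E$ satisfy $f_1=e_1$, $f_2=f'_2$ and $f'_3=e_3$, then $e=f=f'$.

Indeed, Behrend [Beh] gives a subset of $[R']$ of size $R'2^{-O(\sqrt{\log R'})}$ with no nontrivial three-term arithmetic progression. Put $R=3R'$, and take $\mu$ of the triples $(w,w+\delta,w+2\delta)$ with $w\in[R']$ and $\delta$ in this subset. Property (T1) is clear. The hypothesis of (T2) gives $\delta_f+\delta_{f'}=2\delta_e$, so the three differences are equal, and hence so are the triples.

The gadget has integer parameters $g\ge1$ and $\mu\le n$. Put $d=\lceil\log n\rceil$, and choose a prime $m$ with
$$640g^3d<m\le1280g^3d.$$
Put $P=m$, $W=m^2\mu$ and $q=\lfloor\mu/(m^2R)\rfloor$. We check in §5.4 that $q\ge m^3$ in both applications.

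Let $Q$ be a set of $q$ polynomials over $\mathbb F_m$ of degree less than $d$. Two distinct members of $Q$ agree at fewer than $d$ points. The blocks are the triples $e\in\mathcal E$. The elements of block $e$ are $(e,a,b)$ with $a,b\in Q$.

The indices below range over $p,t\in[m]$, $e\in\mathcal E$, $r\in[R]$, $a,b\in Q$ and $i,j,\sigma,\tau\in\mathbb F_m$. There are seven layers of vertices:
$$s(p,e,t),\quad x(p,r,a),\quad y(p,r,b,i,\sigma),\quad u(p,r,i,j,\sigma,\tau),$$
$$u'(r,i,j,\sigma,\tau),\quad v'(r,i,j),\quad v(p,r,i,j).$$
Consecutive layers are joined as follows.

| Edges | Kind |
|---|---|
| $s(p,e,t)\to x(p,e_1,a)$ | selector edges of block $e$ |
| $x(p,e_1,a)\to y(p,e_2,b,i,a(i))$ | input edges of block $e$ |
| $y(p,r,b,i,\sigma)\to u(p,r,i,j,\sigma,b(j))$ | backbone |
| $u(p,r,i,j,\sigma,\tau)\to u'(r,i,j,\sigma,\tau)$ | backbone |
| $u'(e_2,i,j,\sigma,\tau)\to v'(e_3,i,j)$ | shared edges of block $e$ |
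| $v'(r,i,j)\to v(p,r,i,j)$ | backbone |

The set $I(p,(e,a,b))$ consists of the $m$ edges in the second row, one for each $i$. Block $e$ also has a *demand edge* $s(p,e,t)\to v(p,e_3,i,j)$ for each $p,t,i,j$. By (T1), no edge belongs to two blocks.

We have $m^5R\le m^4Rq\le W$. So each layer has at most $W$ vertices, and there are at most $3W$ backbone edges. At most $2m^5R$ edges join different parts.

A *route* for a demand is a six-edge path through the seven layers between its ends. Consider a route for the demand $(p,e,t,i,j)$. Let $f$ be the block of its input edge and $f'$ the block of its shared edge. These satisfy the hypothesis of (T2), so $f=f'=e$.

Routes therefore correspond to elements $(e,a,b)\in A_p$. Apart from backbone edges, the route for $(e,a,b)$ consists of:

- the selector edge from $s(p,e,t)$ to $x(p,e_1,a)$;
- the $i$-th edge of $I(p,(e,a,b))$;
- the shared edge of block $e$ with indices $(i,j,a(i),b(j))$.

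If $(e,a,b)$ is common to all players, then $m^2$ edges of each of these three kinds give routes to all demands of block $e$. Consequently:

> (‡) If $A$ is full, the backbone and $3W$ further edges give every demand a route.

**Lemma 8.** Suppose every demand of block $e$ lies in $H$ or has a route in $H$. If $H$ does not solve $e$, then it contains more than $gm^2$ edges of block $e$.

*Proof.* Suppose it contains at most $gm^2$. Call a player *light* if $H$ contains at most $2gm$ of its selector, input and demand edges in block $e$. At least $m/2\ge8g$ players are light.

Fix a light player $p$. Choose $t$ such that $H$ contains at most $2g$ selector and demand edges with indices $(p,e,t)$. Let $L_p\subseteq Q$ be the set of polynomials selected by these edges, so $|L_p|\le2g$.

Let $B_{p,i}$ be the set of pairs $(a,b)\in L_p\times Q$ for which the $i$-th edge of $I(p,(e,a,b))$ is in $H$. Since $\sum_i|B_{p,i}|\le2gm$, at least $m/2$ indices $i$ have $|B_{p,i}|\le4g$.

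For each such $i$, and each $j$ for which the demand edge $(p,e,t,i,j)$ is not in $H$, choose one route in $H$. Let $\Omega_p$ be the set of shared edges of these routes. It has at most one edge for each $(i,j)$, and
$$|\Omega_p|\ge m^2/2-2g\ge m^2/4.$$

Let $p\ne p'$ be light. An edge of $\Omega_p\cap\Omega_{p'}$ with indices $(i,j)$ gives pairs $(a,b)\in B_{p,i}$ and $(a',b')\in B_{p',i}$ with
$$a(i)=a'(i),\qquad b(j)=b'(j).$$
Both $B$-sets have size at most $4g$. The two pairs differ, because $e$ is unsolved.

- The case $a\ne a'$ can occur for at most $|L_p||L_{p'}|d\le4g^2d$ values of $i$.
- For each $i$, the case $b\ne b'$ can occur for at most $16g^2d$ values of $j$.

Hence $|\Omega_p\cap\Omega_{p'}|\le20g^2dm$. For any $8g$ light players, inclusion–exclusion gives
$$\Big|\bigcup_p\Omega_p\Big|\ge8g\cdot\frac{m^2}{4}-32g^2\cdot20g^2dm>gm^2,$$
using $m>640g^3d$. This is a contradiction. ∎

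### 5.2 The directed template

Let $k\ge6$, $g=\lceil256\alpha\rceil$ and $\mu=\lfloor n/(8m^2)\rfloor$. Then $n/16\le W\le n/8$.

Inside each $V_p$, add one bypass from its $s$-vertices to its $x$-vertices, and another from its $x$-vertices to its $y$-vertices. Inside $V_0$, add a bypass from the $u'$-vertices to the $v'$-vertices. This adds at most $W$ vertices and $7W$ edges. Pad to $n$ vertices. The resulting graph $G_0$ is connected.

The bypasses span all selector, input and shared edges. So for full $A$, (‡) gives $\mathrm{OPT}\le13W+n\le8n$. This is condition (a).

A path between the ends of a demand edge that traverses a bypass is longer than $k$. Thus every $k$-spanner satisfies the hypothesis of Lemma 8. If it leaves more than half the blocks unsolved, it has more than $gW/2\ge8\alpha n$ edges. This is condition (b).

### 5.3 The undirected template

Let $k\ge10$ and $g=\lceil64k\alpha\rceil$. Without orientations, we must prevent demand edges from helping to span one another. Put
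$$\ell=\lfloor(k-7)/2\rfloor,\qquad \ell'=k-6-\ell.$$
Then $\ell\ge1$, $\ell'\ge\ell+1$ and $k\le2\ell+8$.

For all $\delta,\gamma\ge3$ there is a $\delta$-regular graph of girth at least $\gamma$ on $\delta^{O(\gamma)}$ vertices [ES]. Taking a component of a bipartite double cover gives a connected $m^2$-regular bipartite graph $\Gamma$ of girth at least $k+2$. Its sides $\Lambda$ and $\Lambda'$ both have size $J=m^{O(k)}$. Name the neighbours of each $\lambda\in\Lambda$ as $\lambda[i,j]$, for $i,j\in\mathbb F_m$.

Put $\mu=\lfloor n/(2kJm^2)\rfloor$, so that $n/(4k)\le JW\le n/(2k)$. Build the template as follows.

1. For each $\lambda\in\Lambda$, take an undirected copy of the gadget without its demand edges. Each copy has its own blocks and elements, so there are $J\mu$ blocks. The players are the same in all copies.
2. For each $p$, $r$ and $\rho\in\Lambda'$, merge all vertices $v_\lambda(p,r,i,j)$ with $\lambda[i,j]=\rho$ into one vertex $v(p,r,\rho)$.
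3. Attach a new path of length $\ell$ to each $s_\lambda(p,e,t)$. Its far end is the *left tip* $(p,e,t,\lambda)$, of *type* $\lambda$.
4. For each $p,e,t,\rho$, attach a new path of length $\ell'$ to $v(p,e_3,\rho)$. Its far end is the *right tip* $(p,e,t,\rho)$, of *type* $\rho$.
5. The demand edge $(p,e,t,i,j)$ of copy $\lambda$ now joins the tips $(p,e,t,\lambda)$ and $(p,e,t,\lambda[i,j])$.
6. In each copy and for each $p$, add a *hub* adjacent to all $s$- and $x$-vertices of player $p$, and a hub adjacent to all its $x$- and $y$-vertices. In each copy and for each $(i,j)$, add a hub adjacent to all $u'$- and $v'$-vertices with these indices.

The edges added in steps 3, 4 and 6 are backbone edges. New vertices with index $p$ lie in $V_p$. The graph $G_0$ is connected and has at most $(k+2)JW\le n$ vertices, and we pad it to $n$ vertices. At most $2Jm^5R$ edges join different parts.

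The hubs span all selector, input and shared edges. A route extended to the two tips has length $\ell+6+\ell'=k$. So for full $A$, (‡) gives $\mathrm{OPT}\le(k+6)JW+n\le8n$. This is condition (a).

**Lemma 9.** A simple path of length at most $k$ between the ends of a demand edge is either that edge, or a route for it in its own copy, extended to the two tips.

*Proof.* Assign levels as follows. Left tips have level $0$, the seven layers have levels $\ell,\dots,\ell+6$, and right tips have level $k$. Levels increase by one along the attached paths. Each hub lies halfway between its two layers. We ignore the padding leaves.

Every non-demand edge changes the level by at most $1$. If the path contains no demand edge, each of its steps must raise the level by exactly $1$. It is then an extended route.

Suppose instead that the path contains a demand edge other than the one it spans. Adding the spanned edge gives a cycle $Z$ of length at most $k+1$ with at least two demand edges. Call the maximal subpaths of $Z$ made of non-demand edges *excursions*. Each excursion joins two distinct tips and has length at most $k-1$.

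The two ends of an excursion have the same type, because each alternative is too long:

- Joining a left tip to a right tip takes at least $k$ steps.
- Below level $\ell+6$, non-demand edges preserve the copy $\lambda$. Joining left tips of different types therefore takes at least $2(\ell+6)\ge k$ steps.
- Every vertex above level $\ell+2$ has a well-defined value $\rho=\lambda[i,j]$, and edges among these vertices preserve it. Joining right tips of different types therefore takes at least $2(\ell'+4)\ge k$ steps.

The demand edges form disjoint copies of $\Gamma$, one for each $(p,e,t)$, and each copy has exactly one tip of each type. By the girth of $\Gamma$, the cycle $Z$ has an excursion. It cannot have exactly one, since the rest of $Z$ would then join two distinct tips of the same type by demand edges. So it has at least two.

An excursion between left tips has length at least $2\ell+2$. An excursion between right tips has length at least $2\ell'\ge2\ell+2$. If both kinds occur, then
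$$|Z|\ge(2\ell+2)+2\ell'+2=2k-8\ge k+2.$$
If only one kind occurs, consecutive excursions are separated by at least two demand edges, because $\Gamma$ is bipartite. Then
$$|Z|\ge2(2\ell+2)+4\ge2\ell+10\ge k+2.$$
Both cases contradict $|Z|\le k+1$. ∎

Lemma 8 therefore applies to every block of every copy. A spanner that leaves more than half the blocks unsolved has more than $gJW/2\ge8\alpha n$ edges. This is condition (b).

### 5.4 Proof of Theorems 3 and 4

Put $J=1$ in the directed case. In both cases,
$$m=\Theta(\alpha^3\log n),\qquad \mu=\Theta\!\left(\frac{n}{Jm^2}\right),\qquad R\le\psi\sqrt\mu,\quad\text{where }\psi=2^{O(\sqrt{\log n})}.$$

The assumed ranges of $\alpha$ give $Jm^{12}\le n^{0.9+o(1)}$. In the undirected case this uses that $C$ is large enough. Hence $\sqrt\mu\ge m^5\psi$, and so $q\ge m^3$ as promised.

We apply Lemma 6 with $M=J\mu$, $N=q^2$, $P=m$ and $c=2Jm^5R$. Its size hypothesis holds because $gJW\ge16\alpha n$ and $m^3\ge g\log^3n$, which give
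$$MN\ge JWm^4\ge\alpha Pn\log^3n.$$
We obtain
$$T=\Omega\!\left(\frac{\mu q^2}{m^6R\log^2n}\right)=\Omega\!\left(\frac{\mu^3}{m^{10}R^3\log^2n}\right)=\Omega\!\left(\frac{n^{3/2}}{J^{3/2}m^{13}\psi^3\log^2n}\right).$$
Taking $J=1$ gives Theorem 3. Taking $J=m^{O(k)}$ gives Theorem 4. ∎

## 6. All ratios: proof of Theorem 5

We use essentially the graph of [CD]. The improvement comes from reading the spanner as a short list of candidate intersection points, rather than looking only at its size.

Let $\theta\in(0,1/2)$ be a small absolute constant. Put
$$\beta=\lceil\sqrt{8\alpha/\theta}\,\rceil,\qquad \ell=\lfloor n/(2\beta+4)\rfloor.$$
If $C$ is large enough, then $3\le\beta\le\ell$ and $\ell=\Theta(n/\sqrt\alpha)$.

Alice and Bob hold $A,B\subseteq[\ell]^2$ with $|A\cap B|\le1$. For $i,j\in[\ell]$ and $t,t'\in[\beta]$, the graph has the following edges:

- $s(i,t)\to u_i\to u'_i$ and $v'_j\to v_j\to w(j,t')$;
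- $u_i\to v_j$ if $(i,j)\notin A$;
- $u'_i\to v'_j$ if $(i,j)\notin B$;
- all demand edges $s(i,t)\to w(j,t')$.

Pad to $n$ vertices with fewer than $2\beta+4$ leaves at $u_1$. Bob simulates the vertices $u'_i$ and $v'_j$, and Alice simulates the rest. The cut has $2\ell$ edges.

If $(i,j)\notin A\cap B$, its $\beta^2$ demand edges are spanned by non-demand paths of length at most $5$. If $(i,j)\in A\cap B$, they have no alternative paths and lie in every spanner. Thus
$$\mathrm{OPT}\le2\ell\beta+2\ell+2\ell^2+\beta^2+2\beta+4\le8\ell^2.$$

After simulating a $T$-round algorithm, Alice forms the set $X$ of pairs in $A$ all of whose $\beta^2$ demand edges were output. If the algorithm succeeded, then
$$A\cap B\subseteq X\qquad\text{and}\qquad |X|\le8\alpha\ell^2/\beta^2\le\theta\ell^2.$$

Whenever $|X|\le\theta\ell^2$, Alice sends $X$ to Bob. This takes at most $h_2(\theta)\ell^2+O(1)$ bits, where $h_2$ is the binary entropy function. Bob answers "intersecting" exactly when he receives a set that meets $B$.

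The protocol has one-sided error at most $1/3$. A constant number of repetitions and the Fact give
$$O(T\ell\log n)+h_2(\theta)\ell^2\ge c_0\ell^2$$
for an absolute constant $c_0>0$ that does not depend on $\theta$. Choose $\theta$ with $h_2(\theta)\le c_0/2$. Then
$$T=\Omega(\ell/\log n)=\Omega\!\left(\frac{n}{\sqrt\alpha\log n}\right).\qquad∎$$
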